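\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\DeclareMathOperator{\cusp}{cusp}
\DeclareMathOperator{\Frob}{Frob}
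\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The eigencurve at an irregular Eisenstein point]{On the local ring of the eigencurve at an irregular weight $1$ Eisenstein point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Betina, Dimitrov and Pozzi describing the eigencurve at a $p$-irregular Eisenstein series of weight $1$: the cuspidal locus is \'etale over the weight space, the local ring is that of three coordinate axes (hence is not Gorenstein), and omitting $U_p$ gives an explicit complete intersection. The proof is valid for every $p$ and uses no deformation theory. Once the Galois representation is written in a suitable basis, Artin reciprocity computes the cuspidal cotangent space, and a Vandermonde determinant then identifies both rings.
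\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

Let $p$ be a prime and let $\phi$ be an odd primitive Dirichlet character of conductor $N$, with $p\nmid N$ and $\phi(p)=1$. The weight $1$ Eisenstein series
\[
E(z)=\frac{L(\phi,0)}{2}+\sum_{n\geqslant 1}q^n\sum_{d\mid n}\phi(d),\qquad q=e^{2i\pi z},
\]
is then irregular at $p$: its only $p$-stabilisation is $f(z)=E(z)-E(pz)$, on which $U_p$ acts by $1$. We view $f$ as a point of the reduced eigencurve $\cC$ of tame level $N$, built from the operators $U_p$ and $T_\ell$ for $\ell\nmid Np$. Write $\cC_{\cusp}\subset\cC$ for the cuspidal eigencurve and $\kappa:\cC\to\cW$ for the weight map.

Let $\cT$ and $\varLambda=\bar\Q_p[\![X]\!]$ be the completed strict local rings of $\cC$ at $f$ and of $\cW$ at $\kappa(f)$, and let $\cT'\subset\cT$ be the $\varLambda$-subalgebra generated by the $T_\ell$ for $\ell\nmid Np$. The $\cL$-invariants $\cL(\phi^{\pm1})$ are recalled in \S\ref{sec:L}. Our purpose is to give a direct proof of the main theorem of \cite{BDP}.

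\begin{theoremletter}[Betina--Dimitrov--Pozzi]\label{main}\
\begin{enumerate}
\item The point $f$ lies on $\cC_{\cusp}$, and $\kappa:\cC_{\cusp}\to\cW$ is \'etale there. Hence exactly one cuspidal irreducible component $\cF$ of $\cC$ passes through $f$.
\item With $\varLambda$ acting diagonally, there is an isomorphism of $\varLambda$-algebras from $\cT$ to
\[
R=\left\{(y_1,y_2,y_3)\in\varLambda^3 \mid y_1(0)=y_2(0)=y_3(0)\right\}.
\]
This ring is Cohen--Macaulay and is not Gorenstein.
\item The same isomorphism carries $\cT'$ onto the ring
\[
R'=\left\{(y_1,y_2,y_3)\in R \;\middle|\; \left(\cL(\phi)+\cL(\phi^{-1})\right)y_1'(0)=\cL(\phi^{-1})y_2'(0)+\cL(\phi)y_3'(0)\right\},
\]
which is a complete intersection.
\end{enumerate}
\end{theoremletter}

The proof in \cite{BDP} (see also \cite{pozzi}) goes through a modularity theorem. It introduces the two non-split extensions with constituents $\mathbf{1}$ and $\phi$, represents their ordinary deformation functors, glues the two universal rings, and computes the tangent spaces in Galois cohomology. Parts (ii) and (iii) use in addition a pseudo-deformation ring and the congruences between each pair of components. For odd $p$, parts (i) and (ii) are also special cases of the results of Betina, Dimitrov and Shih \cite{BDS} on Hilbert modular forms. There generalised matrix algebras take over from deformation rings in some cases, and the passage from $\cC_{\cusp}$ to $\cC$ goes through the Eisenstein congruence ideal.

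We work only with the Galois representation $\rho$ of Hida and Wiles, whose coefficients lie in the total ring of fractions of the completed strict local ring $(\cT_{\cusp},\gm)$ of $\cC_{\cusp}$ at $f$. We diagonalise complex conjugation and scale the two eigenvectors so that they have the same image in the unramified quotient at $p$. Ordinarity then says that, on the decomposition group, both columns of $\rho$ add up to the unramified character. The finiteness of a class number forces $\rho$ to have entries in $\cT_{\cusp}$ and to be \emph{diagonal} modulo $\gm$. Modulo $\gm^2$ each entry therefore gives a cocycle by itself, and Artin reciprocity turns the two column sums into two linear equations. Together with the determinant, they show that $X$ spans $\gm/\gm^2$, which is (i). They also give the Hecke eigenvalues of $\cF$ to first order. A Vandermonde determinant then shows that a single $T_\ell$ generates $R'$, and (ii) and (iii) follow at once.

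In particular we have no functor to represent, no cohomology class to construct, no Euler characteristic to compute, and no use for congruence modules or $p$-adic $L$-functions. The inputs are class field theory, the general facts on ordinary families listed in \S\ref{sec:hida}, and, as in \cite{BDP}, the Baker--Brumer theorem. No result of \cite{BDP} is used, and its Theorems B, C and D are not discussed here.

The tools themselves are not new. Lemma~\ref{ribet} is an instance of Ribet's method \cite{ribet}, in the form used in \cite{BC} and \cite{DDP}. The comparison of the ordinary line with the eigenlines of complex conjugation comes from the work of Dasgupta, Darmon and Pollack \cite{DDP}. The two results of \S\ref{sec:cft} are the part that we need of \cite[\S1]{DDP} and \cite[\S2.2]{BDP}, and are proved here in full. Split residual representations with a line in general position were introduced into deformation theory by Calegari and Emerton \cite{CE}; for first order deformations of weight $1$ Eisenstein series see also \cite{DPV}. The closest analogue of Proposition~\ref{basis} is due to Maksoud \cite{maksoud}, who constructs such a representation over the integral Hecke algebra under a hypothesis on class groups. His modularity theorem takes Theorem~\ref{main}(i) as an input. Deformation rings are also avoided in \cite{BMP}, at irregular cuspidal points. Our contribution is the direct route from this choice of basis to the whole of Theorem~\ref{main}.

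\section{Cocycles and \texorpdfstring{$\cL$}{L}-invariants}\label{sec:cft}

We write $\G_L$ for the absolute Galois group of a field $L$. Fix embeddings of $\bar\Q$ in $\bar\Q_p$ and in $\C$, hence a decomposition group $\G_{\Q_p}\subset\G_\Q$ and a complex conjugation $\tau\in\G_\Q$. Frobenius elements are arithmetic, reciprocity maps send uniformisers to them, and $\log_p(p)=0$.

Let $\lambda:\G_\Q\to\Z_p$ be the logarithm of the $p$-adic cyclotomic character, so that $\lambda(\Frob_\ell)=\log_p(\ell)$ for $\ell\ne p$. Let $\mu:\G_{\Q_p}\to\Z_p$ be the unramified homomorphism with $\mu(\Frob_p)=1$. Local class field theory identifies $\lambda_{|\G_{\Q_p}}$ with $-\log_p$ and $\mu$ with $\ord_p$. These form a basis of the continuous homomorphisms $\Q_p^\times\to\bar\Q_p$.

\subsection{Non-vanishing of \texorpdfstring{$\cL$}{L}-invariants}\label{sec:L}

Let $H$ be the number field cut out by $\phi$, let $h$ be its class number and put $\Delta=\Gal(H/\Q)$. As $\phi(p)=1$, the prime $p$ splits completely in $H$, and the chosen embedding singles out a prime $v$ with $H\subset H_v=\Q_p$. For an odd character $\psi$ of $\Delta$ one defines
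\[
\cL(\psi)=-\log_p(u_\psi)/\ord_p(u_\psi),
\]
where $u_\psi$ spans the $\psi^{-1}$-eigenline of $\cO_H[\frac1p]^\times\otimes\bar\Q_p$. Let $x$ be a generator of the ideal $v^h$. We may take $u_\psi=\sum_{\sigma\in\Delta}\sigma(x)\otimes\psi(\sigma)$, for which $\ord_p(u_\psi)=h$. Thus
\begin{align}\label{eq:L}
\cL(\psi)=-\frac1h\sum_{\sigma\in\Delta}\psi(\sigma)\log_p(\sigma(x)).
\end{align}
For $\psi=\mathbf{1}$ the right hand side vanishes, since $x$ has norm $p^h$. We accordingly put $\cL(\mathbf{1})=0$.

The Baker--Brumer theorem \cite{brumer} states that if the $p$-adic logarithms of finitely many algebraic $p$-adic units are linearly independent over $\Q$, then they are so over $\bar\Q$.

\begin{lemma}\label{nonzero}
None of $\cL(\phi)$, $\cL(\phi^{-1})$ and $\cL(\phi)+\cL(\phi^{-1})$ is zero.
\end{lemma}

\begin{proof}
The $\sigma(x)$ with $\sigma\ne1$ lie in $\Z_p^\times$, and are multiplicatively independent because they generate powers of distinct primes. The kernel of $\log_p$ on $\Z_p^\times$ being finite, their logarithms are linearly independent over $\Q$, hence over $\bar\Q$. Subtracting $\cL(\mathbf{1})=0$ from \eqref{eq:L} gives
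\[
\cL(\psi)=\frac1h\sum_{\sigma\neq1}(1-\psi(\sigma))\log_p(\sigma(x)).
\]
In the three numbers of the statement, $\log_p(\tau(x))$ has coefficient $2/h$, $2/h$ and $4/h$.
\end{proof}

\subsection{A reciprocity law}

Let $\psi\in\{\mathbf{1},\phi,\phi^{-1}\}$ and let $V$ be a finite dimensional $\bar\Q_p$-vector space, with its $p$-adic topology.

\begin{defn}
By a \emph{$\psi$-cocycle} we mean a continuous map $\xi:\G_\Q\to V$ such that $\xi(\tau)=0$ and $\xi(gg')=\xi(g)+\psi(g)\xi(g')$ for all $g,g'\in\G_\Q$.
\end{defn}

\begin{prop}\label{reciprocity}
Let $\xi:\G_\Q\to V$ be a $\psi$-cocycle.
\begin{enumerate}
\item If $\xi$ vanishes on $\G_{\Q_p}$, then $\xi=0$.
\item There is $\beta\in V$ such that $\xi=(\lambda-\cL(\psi^{-1})\mu)\beta$ on $\G_{\Q_p}$.
\item If $\psi=\mathbf{1}$, then $\xi=\lambda\beta$ on all of $\G_\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Taking coordinates, we may assume that $V=\bar\Q_p$. On $\G_H$ the map $\xi$ is a homomorphism, and $\xi(gg'g^{-1})=\psi(g)\xi(g')$ for $g\in\G_\Q$, $g'\in\G_H$. Composing with the Artin map gives a continuous homomorphism
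\[
\Xi:\mathbb{A}_H^\times/H^\times\to\bar\Q_p\quad\text{with}\quad \Xi\circ\sigma=\psi(\sigma)\,\Xi\quad\text{for }\sigma\in\Delta.
\]
It kills the archimedean components, which are connected, and the local units above each prime $\ell\ne p$, which have a pro-$\ell$ subgroup of finite index. Its restriction $\Xi_v$ to $H_v^\times=\Q_p^\times$ corresponds to $\xi_{|\G_{\Q_p}}$, and its restriction to $H_{\sigma^{-1}(v)}^\times$ is $\psi(\sigma)^{-1}\,\Xi_v\circ\sigma$.

(i) If $\Xi_v=0$, then $\Xi$ factors through the finite class group of $H$, hence is zero. So $\xi$ is a cocycle of the finite group $\Delta$, and is therefore a multiple of $\psi-\mathbf{1}$. As $\xi(\tau)=0$ and $\psi$ is trivial or odd, we get $\xi=0$.

(ii) Write $\xi_{|\G_{\Q_p}}=\beta\lambda+\gamma\mu$, that is $\Xi_v=-\beta\log_p+\gamma\ord_p$. The principal id\`ele $x$ is a unit away from $p$, so by \eqref{eq:L}
\[
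0=\Xi(x)=\sum_{\sigma\in\Delta}\psi(\sigma)^{-1}\,\Xi_v(\sigma(x))=h\left(\beta\cL(\psi^{-1})+\gamma\right).
\]

(iii) As $\cL(\mathbf{1})=0$, we can apply (i) to $\xi-\lambda\beta$.
\end{proof}

\section{The cuspidal family through \texorpdfstring{$f$}{f}}

In this section we prove Theorem~\ref{main}(i) and compute the Hecke eigenvalues of $\cF$ modulo $X^2$. The rings $R$ and $R'$ do not depend on the choice of the uniformiser $X$ of $\varLambda$. We take $X=k-1$, where $k$ is the weight variable, so that the universal character of $\Z_p^\times$ at $\kappa(f)$ is $z\mapsto z\exp(X\log_p(z))$.

\subsection{Background on ordinary families}\label{sec:hida}

Let $\cT_{\cusp}$ be the quotient of $\cT$ defined by $\cC_{\cusp}$; it is non-zero exactly when $f\in\cC_{\cusp}$. A map to $\cT_{\cusp}$ is called continuous if it is $p$-adically continuous in every Artinian quotient. We use the following three standard facts, none of which is specific to weight $1$ or to irregular points.

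\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \emph{Hecke algebras} (\cite{CM}, \cite{buzzard}, and \cite[Proposition~3.9]{chenevier} for reducedness). The $\varLambda$-algebras $\cT$ and $\cT_{\cusp}$ are finite, flat and reduced, and are generated by $U_p$ and the $T_\ell$ for $\ell\nmid Np$. The Hecke action on the generalised eigenspace of $f$ in the overconvergent forms of weight $\kappa(f)$ factors through $\cT$.

\item\label{H2} \emph{Components} (\cite[Chapter~7]{hida-book}, \cite{CM}). By the density of classical points, the ordinary locus of $\cC$ is the union of that of $\cC_{\cusp}$ and of finitely many Eisenstein families, each isomorphic under $\kappa$ to a connected component of $\cW$. Near $\kappa(f)$ the latter are given by
\[
T_\ell=\psi_1(\ell)+\psi_2(\ell)\exp(X\log_p(\ell)),\qquad U_p=\psi_1(p),
\]
for the pairs of primitive Dirichlet characters with $\psi_1\psi_2=\phi$ whose conductors have product $N$.

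\item\label{H3} \emph{Galois representations} (\cite{hida}, \cite[Theorems~2.2.1 and 2.2.2]{wiles}). Let $K$ be the total ring of fractions of $\cT_{\cusp}$. It is a finite product of fields, each containing the coefficient field of a cuspidal Hida family. The representations attached to these families give $\rho:\G_\Q\to\GL_2(K)$, unramified outside $Np$, such that:
\begin{itemize}
\item $\rho$ is absolutely irreducible over each factor of $K$, and $\det\rho=\phi\cdot\exp(X\lambda)$;
\item $\tr\rho$ is a continuous map to $\cT_{\cusp}$, and $\tr\rho(\Frob_\ell)=T_\ell$ for $\ell\nmid Np$;
\item $\rho_{|\G_{\Q_p}}$ has a quotient, free of rank $1$ over $K$, given by the continuous unramified character $\chi:\G_{\Q_p}\to\cT_{\cusp}^\times$ with $\chi(\Frob_p)=U_p$.
\end{itemize}
\end{enumerate}

By linear independence of characters, the Eisenstein families through $f$ are those with $(\psi_1,\psi_2)=(\mathbf{1},\phi)$ and $(\phi,\mathbf{1})$. Since $\cT$ is reduced, \ref{H2} gives an injection of $\varLambda$-algebras
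\begin{align}\label{eq:embedding}
\cT\hookrightarrow\cT_{\cusp}\times\varLambda\times\varLambda,
\end{align}
where the two Eisenstein families are taken in this order. It sends $U_p$ to $(U_p,1,1)$.

The next lemma is usually proved by computing constant terms (see \cite[Proposition~1.3]{DLR}). It also follows from the familiar failure of semi-simplicity of $U_p$ at an irregular point.

\begin{lemma}\label{cuspidal}
The point $f$ lies on $\cC_{\cusp}$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:embedding} would give $U_p=1$ in $\cT$. However, $E$ has the same $T_\ell$-eigenvalues as $f$, and the $q$-expansions show that $(U_p-1)E=f\neq0$. Thus $E$ lies in the generalised eigenspace of $f$ and is not fixed by $U_p$, contradicting \ref{H1}.
\end{proof}

\subsection{A basis in which \texorpdfstring{$\rho$}{rho} is residually split}

Let $\gm$ be the maximal ideal of $\cT_{\cusp}$. As $\det\rho(\tau)=-1$, there is a basis of $K^2$ in which
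\begin{align}\label{eq:abcd}
\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix}\quad\text{with}\quad\rho(\tau)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{align}
The entries $a(g)$ and $d(g)$ equal $\frac12(\tr\rho(g)\pm\tr\rho(\tau g))$, so $a$ and $d$ are continuous maps to $\cT_{\cusp}$. By Chebotarev's theorem $\tr\rho\equiv\mathbf{1}+\phi\pmod\gm$, whence
\begin{align}\label{eq:diagonal}
a\equiv\mathbf{1}\quad\text{and}\quad d\equiv\phi\pmod\gm.
\end{align}
By irreducibility, neither $b$ nor $c$ is identically zero in any factor of $K$. Let $B$ and $C$ be the $\cT_{\cusp}$-submodules of $K$ generated by $b(\G_\Q)$ and by $c(\G_\Q)$.

\begin{lemma}\label{ribet}
In any basis satisfying \eqref{eq:abcd}, the following hold.
\begin{enumerate}
\item The modules $B$ and $C$ are finitely generated. The map $\phi^{-1}b:\G_\Q\to B/\gm B$ is a $\phi^{-1}$-cocycle, and $c:\G_\Q\to C/\gm C$ is a $\phi$-cocycle.
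\item The modules $B$ and $C$ are generated by $b(\G_{\Q_p})$ and by $c(\G_{\Q_p})$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $g_1,\dots,g_r\in\G_\Q$ such that the $c(g_i)$ generate the unit ideal of $K$. Since
\[
b(g)c(g_i)=a(gg_i)-a(g)a(g_i),
\]
the map $y\mapsto(y\,c(g_i))_i$ embeds $B$ in $\cT_{\cusp}^r$ and turns $b$ into a continuous map. Hence $B$ is finitely generated. By the Artin--Rees lemma $B\cap\gm^n\cT_{\cusp}^r\subset\gm B$ for large $n$, so $b$ is continuous modulo $\gm B$. The same argument applies to $C$ and $c$. Both $b$ and $c$ vanish at $\tau$, and the cocycle relations follow from \eqref{eq:diagonal} and
\[
b(gg')=a(g)b(g')+b(g)d(g'),\qquad c(gg')=c(g)a(g')+d(g)c(g').
\]

(ii) Let $V$ be the quotient of $B/\gm B$ by the span of $b(\G_{\Q_p})$. The cocycle $\phi^{-1}b:\G_\Q\to V$ vanishes on $\G_{\Q_p}$, hence is zero by Proposition~\ref{reciprocity}(i). Its values span $V$, so $V=0$, and Nakayama's lemma concludes. The case of $C$ is identical.
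\end{proof}

\begin{prop}\label{basis}
The basis in \eqref{eq:abcd} can be chosen so that
\begin{align}\label{eq:columns}
a+c=\chi=b+d\quad\text{on }\G_{\Q_p}.
\end{align}
For this choice, $b$ and $c$ map all of $\G_\Q$ into $\gm$.
\end{prop}

\begin{proof}
The unramified quotient in \ref{H3} is given by a row vector $(y,z)\in K^2$, non-zero in each factor of $K$, such that
\[
ya+zc=y\chi\quad\text{and}\quad yb+zd=z\chi\quad\text{on }\G_{\Q_p}.
\]
If $y$ were zero in some factor of $K$, then in that factor $c$ would vanish on $\G_{\Q_p}$, hence on $\G_\Q$ by Lemma~\ref{ribet}(ii), contrary to irreducibility. Thus $y\in K^\times$, and likewise $z\in K^\times$. Dividing the two basis vectors by $y$ and $z$ preserves \eqref{eq:abcd} and replaces $(y,z)$ by $(1,1)$, which gives \eqref{eq:columns}.

Now $U_p\equiv1\pmod\gm$ and $\phi$ is trivial on $\G_{\Q_p}$. By \eqref{eq:diagonal}, the maps $c=\chi-a$ and $b=\chi-d$ therefore send $\G_{\Q_p}$ into $\gm$. Lemma~\ref{ribet}(ii), applied in the new basis, gives $B,C\subset\gm$.
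\end{proof}

\subsection{The cotangent space of \texorpdfstring{$\cC_{\cusp}$ at $f$}{the cuspidal eigencurve}}

By Lemma~\ref{nonzero} the number
\[
\theta=\frac{\cL(\phi)}{\cL(\phi)+\cL(\phi^{-1})}
\]
is well defined and is different from $0$ and $1$.

\begin{thm}\label{etale}
The map $\varLambda\to\cT_{\cusp}$ is an isomorphism. In $\cT_{\cusp}/(X^2)$ one has, for $\ell\nmid Np$,
\begin{align}\label{eq:eigenvalues}
T_\ell=1+\phi(\ell)+\bigl(\theta+(1-\theta)\phi(\ell)\bigr)\log_p(\ell)X
\quad\text{and}\quad U_p=1+\theta\cL(\phi^{-1})X.
\end{align}
\end{thm}

\begin{proof}
We use the basis of Proposition~\ref{basis} and compute in $\cT_{\cusp}/\gm^2$. Put $V=\gm/\gm^2$. All products $b(g)c(g')$ are now zero, so $a$ and $d$ are characters. By \eqref{eq:diagonal}, $a-1$ and $\phi^{-1}d-1$ are then $\mathbf{1}$-cocycles with values in $V$, and Proposition~\ref{reciprocity}(iii) provides $\alpha,\delta\in V$ such that
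\[
a=1+\lambda\alpha\quad\text{and}\quad d=\phi\cdot(1+\lambda\delta)\quad\text{on }\G_\Q.
\]
Moreover $\chi=1+\mu u$, where $u=U_p-1\in V$. Hence \eqref{eq:columns} reads
\[
c=\mu u-\lambda\alpha\quad\text{and}\quad \phi^{-1}b=b=\mu u-\lambda\delta\quad\text{on }\G_{\Q_p}.
\]
Since $B,C\subset\gm$, Lemma~\ref{ribet}(i) shows that $c$ is a $\phi$-cocycle and $\phi^{-1}b$ a $\phi^{-1}$-cocycle, both with values in $V$. Comparing the coefficients of $\lambda$ and $\mu$ with those in Proposition~\ref{reciprocity}(ii) gives the first two of the equations
\[
u=\cL(\phi^{-1})\alpha,\qquad u=\cL(\phi)\delta,\qquad \alpha+\delta=X.
\]
The third comes from $ad=\det\rho=\phi\cdot(1+\lambda X)$. The only solution is
\[
\alpha=\theta X,\qquad\delta=(1-\theta)X,\qquad u=\theta\cL(\phi^{-1})X.
\]
As $T_\ell=(a+d)(\Frob_\ell)$, this proves \eqref{eq:eigenvalues} modulo $\gm^2$.

The $\bar\Q_p$-algebra $\cT_{\cusp}/\gm^2$ is generated by $X$, $U_p$ and the $T_\ell$, hence by $X$ alone. So $X$ spans $\gm/\gm^2$, and $\gm=X\cT_{\cusp}$ by Nakayama's lemma. The finite free $\varLambda$-module $\cT_{\cusp}$ therefore has rank $1$, that is $\cT_{\cusp}=\varLambda$ and $\gm^2=(X^2)$.
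\end{proof}

Thus $\cC_{\cusp}$ is \'etale over $\cW$ at $f$. Being smooth at $f$, it has a single irreducible component through that point. With Lemma~\ref{cuspidal}, this proves Theorem~\ref{main}(i).

\section{Structure of the Hecke algebras at \texorpdfstring{$f$}{f}}

In this section we deduce parts (ii) and (iii) of Theorem~\ref{main}. By Theorem~\ref{etale}, the map \eqref{eq:embedding} identifies $\cT$ with a $\varLambda$-subalgebra of $\varLambda^3$. It is contained in $R$, since all three families pass through $f$.

\subsection{A Vandermonde determinant}

Codimensions below are taken over $\bar\Q_p$.

\begin{thm}\label{rings}
One has $\cT=R$ and $\cT'=R'$. Moreover $1,T_\ell,T_\ell^2$ is a $\varLambda$-basis of $\cT'$ for every prime $\ell\nmid Np$ with $\phi(\ell)\ne1$.
\end{thm}

\begin{proof}
The set $R'$ is the kernel of
\[
D:R\to\bar\Q_p,\qquad D(y_1,y_2,y_3)=y_1'(0)-(1-\theta)y_2'(0)-\theta y_3'(0),
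\]
which is a non-zero derivation vanishing on the diagonal copy of $\varLambda$. So $R'$ is a $\varLambda$-subalgebra of codimension $1$ in $R$, and of codimension $3$ in $\varLambda^3$. By \eqref{eq:eigenvalues} and \ref{H2}, the derivatives at $X=0$ of the three components of $T_\ell$ are
\begin{align}\label{eq:slopes}
\log_p(\ell)\cdot\bigl(\theta+(1-\theta)\phi(\ell),\ \phi(\ell),\ 1\bigr).
\end{align}
Hence $D(T_\ell)=0$ for all $\ell\nmid Np$, and $\cT'\subset R'$.

Choose a prime $\ell\nmid Np$ with $\phi(\ell)\ne1$. As $\log_p(\ell)\ne0$ and $\theta\ne0,1$, the three numbers in \eqref{eq:slopes} are distinct. The pairwise differences of the components of $T_\ell$ thus have $X$-adic valuation $1$. The determinant of the vectors $1,T_\ell,T_\ell^2\in\varLambda^3$ is, up to sign, the product of these three differences. So these vectors are a basis of a submodule of codimension $3$ in $\varLambda^3$, and the inclusions
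\[
\varLambda\oplus\varLambda T_\ell\oplus\varLambda T_\ell^2\subset\cT'\subset R'
\]
are equalities. Finally $D(U_p)=\theta\cL(\phi^{-1})\ne0$, so $R'\subsetneq\cT\subset R$, which forces $\cT=R$.
\end{proof}

\subsection{Ring theoretic consequences}

The following completes the proof of Theorem~\ref{main}.

\begin{cor}
The ring $\cT'$ is a complete intersection, while $\cT$ is Cohen--Macaulay and not Gorenstein.
\end{cor}

\begin{proof}
By Theorem~\ref{rings}, $\cT'$ is the quotient of the regular ring $\varLambda[Y]$ by a monic cubic polynomial, so it is a complete intersection.

The local ring $\cT=R$ has dimension $1$ and $X$ is a non-zero-divisor in it. Hence it is Cohen--Macaulay, and it is Gorenstein if and only if the socle of $R/XR$ is a line \cite[\S\S21.2--21.3]{eisenbud}. The maximal ideal $\gn=X\varLambda\times X\varLambda\times X\varLambda$ of $R$ satisfies $\gn^2=X\gn\subset XR$, so that socle is all of $\gn/XR$. It has dimension $2$, because $R$ is free of rank $3$ over $\varLambda$.
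\end{proof}

\end{document}
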